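# Unconditionally stable splitting methods of arbitrary order: a sharp dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A splitting method with positive time steps and order above two must combine several products with weights of both signs. We determine when such methods can be stable if all the split operators are unbounded and do not commute. For sectorial operators of any angle less than π/2, explicit Richardson extrapolants of Strang splitting, of every order, are contractions for every step size. For self-adjoint operators these include all the classical Romberg extrapolants. At angle π/2 the situation reverses: every method with positive steps and order at least three is exponentially unstable on a 2×2 symmetric hyperbolic system. We also prove that single products of every order exist with complex steps arbitrarily close to the positive axis. This answers a question of Beauchard, Busnot Laurent and Marbach.

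## 1. Introduction

Consider $u'+(A_1+\dots+A_m)u=0$, where $m\ge2$ and each $-A_i$ generates a contraction semigroup. A *formula* is a finite linear combination of finite products,
$$R(\tau)=\sum_j c_j\prod_l e^{-\tau t_{jl}A_{i(j,l)}} .$$
It is *forward* if all $t_{jl}\ge0$. It has *order $p$* if, as a power series in noncommuting variables, it agrees with $e^{-\tau\sum A_i}$ through degree $p$. Put $\Lambda=\sum_j|c_j|$.

By the theorem of Sheng and Suzuki [20, 21], a forward formula of order at least three has $\Lambda>1$. The triangle inequality then gives only $\|R(\tau)^N\|\le\Lambda^N$.

The main examples are the Richardson extrapolants of the Strang splitting
$$S(h)=e^{-hA_1/2}\cdots e^{-hA_m/2}\,e^{-hA_m/2}\cdots e^{-hA_1/2}.$$
For integers $1\le n_1<\dots<n_k$, the formula
$$R(\tau)=\sum_{j=1}^k c_j\,S(\tau/n_j)^{n_j},\qquad c_j=\prod_{i\ne j}\frac{n_j^2}{n_j^2-n_i^2},\tag{1}$$
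is forward and has order $2k$ [6]. Hundsdorfer and Verwer remarked of a scheme with negative weights that "it is not precisely known for what kinds of problems this scheme will be stable or unstable" ([15], as quoted in [11]).

### Previous results

**Negative weights.** Schatzman [19] advocated such formulas. Dia and Schatzman [10] studied extrapolated alternating-direction methods through commutator estimates, and Descombes [9] proved convergence of extrapolated Strang splitting for reaction–diffusion systems. Ribot and Schatzman [18] proved stability of extrapolations of a different scheme, residual smoothing.

Stability of forward formulas of arbitrary order was proved by De Leo, Rial and Sánchez de la Vega [8] and by Duan, Quan, Yang and Zhu [11]. Both papers treat *one* unbounded operator plus a Lipschitz term. Every product is then within $O(\tau)$ of the same contraction. This fails in general when two operators are unbounded, as in dimension splitting.

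**Complex steps.** Single products whose steps have positive real part were constructed up to order 14 in [4, 13]. The highest order reached is 44, in [2] (see the account in [1]). Beauchard, Busnot Laurent and Marbach [1] obtained every order with positive steps for one operator and *unrestricted* complex steps for the other. Their first open problem asks whether every order is attainable with all steps in the right half-plane.

### New results

For $0\le\theta\le\pi/2$, let $\mathcal S_\theta$ be the class of m-accretive operators on a complex Hilbert space whose numerical range lies in the closed sector $|\arg z|\le\theta$. Thus $\mathcal S_0$ consists of the nonnegative self-adjoint operators, and $\mathcal S_{\pi/2}$ corresponds to all contraction semigroups.

Call a formula **$\theta$-stable** if $\|R(\tau)\|\le1$ for all $\tau>0$ and all $A_1,\dots,A_m\in\mathcal S_\theta$. No assumption is made about commutators, domains or relative bounds.

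**Theorem 1 (stability).**

(a) For every $m$, the extrapolant (1) is $0$-stable whenever $\Lambda\le20/3$. This holds at every order if $n_{j+1}\ge\frac32n_j$ for all $j$, and in particular for the Romberg sequence $1,2,4,8,\dots$.

(b) For every $\theta<\pi/2$ there is $\Lambda_*(\theta,m)>1$, independent of the order, such that (1) is $\theta$-stable whenever $\Lambda\le\Lambda_*$.

(c) For every $\theta<\pi/2$ and $k\ge2$, an explicit sequence $(n_j)$ gives a $\theta$-stable formula of order $2k$ using $O_{\theta,m}(k^2\log k)$ Strang steps.

Part (a) also covers the schemes with $n_j=j$ of orders 4, 6 and 8 in [11], for which $\Lambda=\frac53,\frac{47}{15},\frac{1957}{315}$. We make no priority claim for the fourth-order scheme with two self-adjoint operators, which belongs to the setting of [10, 19].

**Theorem 2 (barrier).** Let $R$ be any forward formula of order at least three, with real or complex weights. There are orthogonal projections $P,Q$ on $\mathbb R^2$ and a number $\rho>1$ with the following property. For the skew-adjoint operators $A_1=P\partial_x$, $A_2=Q\partial_x$, $A_3=\dots=A_m=0$ on $L^2(\mathbb R;\mathbb C^2)$,
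$$\|R(\tau)^N\|\ge\rho^N\qquad\text{for all }\tau>0,\ N\ge1 .$$
Moreover, $R$ is not $\theta$-stable for $\theta$ sufficiently close to $\pi/2$.

Strang splitting is $\pi/2$-stable, so we obtain the dichotomy of the title:

> Forward $\theta$-stable formulas exist at every order if $\theta<\pi/2$. Their maximal order is two if $\theta=\pi/2$.

**Theorem 3 (complex steps and Banach spaces).** Let $p\ge1$.

(a) For every $\varepsilon>0$ there are an integer $M$ and complex numbers $z_{li}$ with $|z_{li}|<\varepsilon$ such that
$$\prod_{l=1}^M\Big(e^{-\tau A_1/M}\prod_{i=2}^m e^{-\tau(1+z_{li})A_i/M}\Big)\tag{2}$$
has order $p$.

(b) For every $\delta\in(0,\pi/2]$ there is a forward formula of order $p$, with $p+1$ products and real weights, having the following property. On any complex Banach space, if the semigroups $e^{-zA_i}$ are holomorphic and contractive for $|\arg z|<\delta$, then $\|R(\tau)\|\le1$ for all $\tau>0$.

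Part (a) solves the open problem of [1], and does so in an arbitrarily narrow sector.

**Notation.** For (1) we have $\sum c_j=1$ and $c_k\ge1$. The total negative weight is
$$\nu=\sum_{c_j<0}|c_j|=(\Lambda-1)/2 .$$
In Sections 2 and 3 we absorb $\tau$ into the operators, and write $T_n=S(1/n)^n$ and $R=\sum c_jT_{n_j}$.

## 2. Self-adjoint operators

We prove the criterion $\Lambda\le20/3$. The only property of $S$ that we use is:

**(H)** $S(h)$ is holomorphic and contractive for $\operatorname{Re}h>0$, and $0\le S(h)\le I$ for $h>0$.

The last condition holds because $S(h)$ has the form $W^*W$ for real $h$. The idea is to compare $I-T_n$ with a function whose extrapolant is automatically nonnegative. Define
$$G(h)=2(I-S(h))\,\big[h(I+S(h))+2(I-S(h))\big]^{-1}.$$
The bracket equals $(2+h)I-(2-h)S(h)$, and $|2-h|<|2+h|$ when $\operatorname{Re}h>0$. So $G$ is holomorphic in the right half-plane. For $h>0$ we have $0\le G(h)\le I$.

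**Lemma 4.** The operator $\Gamma=\sum_jc_jG(1/n_j)$ satisfies $G(1/n_j)\le\Gamma\le I$ for every $j$.

*Proof.* Fix a vector $x$. Write $x=hb+2a$, where $a=(I-S(h))v$ and $b=(I+S(h))v$ for a suitable $v$. Then $G(h)x=2a$. With the inner product linear in its first argument,
$$\operatorname{Re}\langle hG(h)x,x\rangle=2|h|^2\big(\|v\|^2-\|S(h)v\|^2\big)+4\operatorname{Re}h\,\|a\|^2\ge0 .$$
The left side is therefore a nonnegative harmonic function on the right half-plane. Its Herglotz representation gives $\beta\ge0$ and a positive measure $\mu$ such that
$$\langle G(h)x,x\rangle=\beta+\int_{\mathbb R}\frac{d\mu(y)}{h^2+y^2}\qquad(h>0).$$
Since $G(h)\le I$, letting $h\downarrow0$ shows that $\mu(\{0\})=0$ and $\beta+\int y^{-2}d\mu\le\|x\|^2$. Substituting $\lambda=y^{-2}$, we obtain
$$\langle G(h)x,x\rangle=\int_{[0,\infty)}\frac{d\sigma(\lambda)}{1+\lambda h^2},$$
where $\sigma$ is a positive measure of mass at most $\|x\|^2$.

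Put $\eta_j=n_j^{-2}$. Let $f$ be the polynomial of degree less than $k$ that interpolates $1/(1+\lambda\eta)$ at the $\eta_j$. Then $f(0)=\sum c_j/(1+\lambda\eta_j)$. For $\lambda>0$, the polynomial $1-(1+\lambda\eta)f(\eta)$ vanishes at every $\eta_j$ and equals $1$ at $-1/\lambda$. Hence
$$\sum_j\frac{c_j}{1+\lambda\eta_j}=1-\prod_j\frac{\lambda\eta_j}{1+\lambda\eta_j},$$
which also holds for $\lambda=0$. For each $j$, the right side lies between $1/(1+\lambda\eta_j)$ and $1$. Integrate against $\sigma$. ∎

**Lemma 5.** Let $\Delta_n=I-T_n-G(1/n)$. Then
$$0\le\Delta_n\le\tfrac13G(1/n),\qquad \Delta_n\le\tfrac14I\qquad(n\ge2),$$
$$0\le\Delta_1\le\tfrac12G(1),\qquad \Delta_1\le\tfrac13I .$$

*Proof.* By the spectral theorem we may replace $S(1/n)$ by a number $s\in[0,1]$. Put $x=2n(1-s)/(1+s)\in[0,2n]$. Then $G(1/n)$ becomes $\gamma=x/(1+x)$, and
$$s^n=\exp\big(-2n\operatorname{artanh}(x/2n)\big)\le e^{-x}\le1-\gamma .$$
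Thus $\Delta_n\ge0$.

Let $n\ge2$. For fixed $x$, the displayed expression for $s^n$ increases with $n$. So for $x\le3$,
$$1-s^n\le1-\Big(\frac{4-x}{4+x}\Big)^2=\frac{16x}{(4+x)^2}\le\frac43\gamma,$$
where the last inequality reduces to $(x-2)^2\ge0$. For $x\ge3$ we have $1-s^n\le1\le\frac43\gamma$. Therefore $\Delta_n\le\gamma/3$ and $\Delta_n\le(1-s^n)/4$.

For $n=1$ we have $x\le2$, so $1-s=2x/(2+x)\le\frac32\gamma$. The two bounds follow in the same way. ∎

**Proof of the criterion in Theorem 1(a).** The case $k=1$ is trivial, so let $k\ge2$. The hypothesis says $\nu\le17/6$. If $n_1=1$, then $|c_1|=\prod_{i\ge2}(n_i^2-1)^{-1}\le1/3$.

We have $I-R=\Gamma+\sum_jc_j\Delta_{n_j}$. Discarding the terms with positive weight, and using Lemmas 4 and 5, gives
$$I-R\ge\Big(1-\frac\nu3-\frac16\cdot\frac13\Big)\Gamma\ge0 .$$
Discarding instead the terms with negative weight gives
$$I-R\le\Big(1+\frac{1+\nu}4+\frac1{12}\cdot\frac13\Big)I\le2I .$$
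Since $R$ is self-adjoint, $\|R\|\le1$. ∎

**Remark (alternating directions).** Replace each $e^{-hA_i/2}$ by the Crank–Nicolson factor $(I-hA_i/4)(I+hA_i/4)^{-1}$. Property (H) persists. So does the formal symmetry $S(h)S(-h)=I$, and hence the order $2k$. This gives unconditionally stable splitting schemes of every order for noncommuting $A_i\ge0$ that use only real resolvents of the individual $A_i$.

## 3. Sectorial operators

Here we show that $T_N$ dissipates at least a fixed fraction of what $T_n$ dissipates, whenever $N\ge n$. For a contraction $T$ put
$$d_T(x)=\big(\|x\|^2-\|Tx\|^2\big)^{1/2}.$$
This is a seminorm, and $d_T(x)\le\|x\|$. Call $T$ *$L$-regular* if
$$|\langle x-Tx,y\rangle|\le L\,d_T(x)\,d_T(y)\quad\text{for all }x,y .$$
This implies $\|x-Tx\|\le L\,d_T(x)$. We shall use the identity
$$\|a-v\|^2=\|a\|^2-\|v\|^2-2\operatorname{Re}\langle a-v,v\rangle.\tag{3}$$

**Lemma 6.** Let $A\in\mathcal S_\theta$ with $\theta<\pi/2$, and put $\kappa=1+\tan\theta$. Then $e^{-tA}$ is $5\kappa$-regular for every $t>0$.

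*Proof.* Put $a[u]=\operatorname{Re}\langle Au,u\rangle$. The semigroup is holomorphic, and $|\langle Au,w\rangle|\le\kappa\,a[u]^{1/2}a[w]^{1/2}$ for $u,w\in D(A)$ [16, §§VI.1, IX.1]. Write $d=d_{e^{-tA}}$, $x(s)=e^{-sA}x$ and $y(s)=e^{-sA}y$. Then
$$d(x)^2=2\int_0^ta[x(s)]\,ds .$$
Choose $s_0\in(0,t)$ such that $w=y(s_0)$ satisfies $2t\,a[w]\le d(y)^2$. For every $x$ and all $r,s\in[0,t]$, Cauchy–Schwarz gives
$$|\langle x(r)-x(s),w\rangle|\le\kappa\,a[w]^{1/2}\int_0^ta[x(s')]^{1/2}ds'\le\tfrac\kappa2\,d(x)d(y).\tag{4}$$
Taking $x=y$ and using (3), we get $\|y(s)-w\|^2\le(1+\kappa)d(y)^2$ on $[0,t]$. In particular,
$$\|y-w\|\le\sqrt{1+\kappa}\,d(y),\qquad\|y-y(t)\|\le2\sqrt{1+\kappa}\,d(y).$$
The second bound holds for every vector, so also for $x$. Splitting $y=w+(y-w)$ and using (4),
$$|\langle x-x(t),y\rangle|\le\big(\tfrac\kappa2+2(1+\kappa)\big)d(x)d(y)\le5\kappa\,d(x)d(y).\qquad∎$$

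**Lemma 7.** Let $T=U_M\cdots U_1$, where each $U_l$ is $L$-regular. Then $T$ is $C$-regular and
$$C^{-1}\sum_ld_{U_l}\le d_T\le C\sum_ld_{U_l},$$
where $C$ depends only on $L$ and $M$.

*Proof.* Write $d_l=d_{U_l}$, $x_0=x$ and $x_l=U_lx_{l-1}$. Then $d_T(x)^2=\sum_ld_l(x_{l-1})^2$. Hence $\|x_l-x_{l-1}\|\le L\,d_T(x)$, and
$$d_l(x)\le d_l(x_{l-1})+\|x-x_{l-1}\|\le(1+ML)\,d_T(x).$$
Conversely, $x-x_l=(x-U_lx)+U_l(x-x_{l-1})$ gives $\|x-x_l\|\le L\sum_id_i(x)$. So $d_l(x_{l-1})\le(1+L)\sum_id_i(x)$, which bounds $d_T(x)$. Finally,
$$|\langle x-Tx,y\rangle|\le L\sum_ld_l(x_{l-1})\,d_l(y)\le ML(1+ML)\,d_T(x)d_T(y).\qquad∎$$

The constants in the next lemma do not depend on $n$.

**Lemma 8.** Let $T$ be $L$-regular, let $n\ge1$, and let $x$ be a vector.

(i) $d_{T^n}(x)\le2L\sqrt n\,d_T(x)$.

(ii) There is a vector $v$ such that $\sqrt n\,d_T(v)\le d_{T^n}(x)$ and $\|T^lx-v\|\le\sqrt{1+2L}\,d_{T^n}(x)$ for $0\le l\le n$.

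*Proof.* Put $x_l=T^lx$ and $D=d_{T^n}(x)$, so that $D^2=\sum_{l<n}d_T(x_l)^2$. Telescoping and Cauchy–Schwarz give
$$|\langle x_r-x_s,y\rangle|\le L\sqrt n\,D\,d_T(y)\qquad(0\le r,s\le n).\tag{5}$$
Since $D^2\le2\operatorname{Re}\langle x-x_n,x\rangle$, (5) implies (i).

For (ii), let $v$ minimize $d_T$ among $x_0,\dots,x_{n-1}$. Then $\sqrt n\,d_T(v)\le D$. By (3) and (5), $\|x_l-v\|^2\le D^2+2LD^2$. ∎

**Proof of Theorem 1(b).** Implicit constants depend only on $\theta$ and $m$. By Lemmas 6 and 7, the operators $S_n=S(1/n)$ are regular with a common constant. Let $n\le N$.

Consider corresponding factors $X=e^{-A_i/(2n)}$ of $S_n$ and $Y=e^{-A_i/(2N)}$ of $S_N$. Put $r=\lceil N/n\rceil\le2N/n$. Since $\|Y^rx\|\le\|Xx\|$, Lemma 8(i) gives $d_X\le d_{Y^r}\lesssim\sqrt{N/n}\,d_Y$. By Lemma 7,
$$\sqrt n\,d_{S_n}\lesssim\sqrt N\,d_{S_N}.$$

Given $x$, take $v$ from Lemma 8(ii) applied to $S_N$ and $N$. By Lemma 8(i) and the last display,
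$$d_{T_n}(x)\le\|x-v\|+d_{T_n}(v)\lesssim\|x-v\|+\sqrt N\,d_{S_N}(v)\lesssim d_{T_N}(x).\tag{6}$$
Lemma 8(ii) also gives $\|x-T_nx\|\lesssim d_{T_n}(x)$, and likewise for $N$. Together with (6), this yields
$$\|T_nx-T_Nx\|\lesssim d_{T_N}(x).\tag{7}$$

For a bounded operator $T$ define
$$\mathcal Q_T(x,y)=\|x\|^2+\|y\|^2-2\operatorname{Re}\langle Tx,y\rangle=\|Tx-y\|^2+\|x\|^2-\|Tx\|^2 .$$
This expression is *affine* in $T$. It is nonnegative for all $x,y$ exactly when $T$ is a contraction. By (6) and (7), there is $C=C(\theta,m)$ such that
$$0\le\mathcal Q_{T_n}\le C\,\mathcal Q_{T_N}\qquad(n\le N).$$
Since $\sum c_j=1$ and $c_k\ge1$,
$$\mathcal Q_R=\sum_jc_j\mathcal Q_{T_{n_j}}\ge(1-C\nu)\,\mathcal Q_{T_{n_k}} .$$
Thus $R$ is a contraction whenever $\Lambda\le\Lambda_*:=1+2/C$. ∎

## 4. Step sequences

We complete the proof of Theorem 1. The quantity $|c_j|=\prod_{i\ne j}|1-n_i^2/n_j^2|^{-1}$ decreases when the ratios $n_{i+1}/n_i$ increase.

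**Geometric growth.** Suppose first that $n_j=q^j$ with real $q>1$. The polynomial $\sum c_jx^{j-1}$ equals $1$ at $x=1$ and vanishes at $q^{-2},\dots,q^{-2(k-1)}$. Its coefficients alternate in sign, so its absolute value at $-1$ is $\Lambda$. By monotonicity, every sequence with $n_{j+1}\ge qn_j$ satisfies
$$\Lambda\le\prod_{i\ge1}\frac{q^{2i}+1}{q^{2i}-1}\le\frac{q^2+1}{q^2-1}\exp\frac{2q^2}{(q^4-1)(q^2-1)} .$$
Here we used $q^{2i}-1\ge(q^4-1)q^{2i-4}$ for $i\ge2$. At $q=3/2$ the bound is less than $6.4$, which finishes (a). The bound tends to $1$ as $q\to\infty$. So for each $\theta<\pi/2$, a single geometric sequence is $\theta$-stable at all orders.

**Polynomial cost.** We adapt the well-conditioned sequences of Low, Kliuchnikov and Wiebe [17]. Fix an integer $q\ge2$ and set
$$b_{k-1}=1,\qquad b_j=\Big\lceil\frac{j+1}{j}\,b_{j+1}\Big\rceil\quad(1\le j\le k-2),\qquad b_0=qb_1 .$$
Use $b_{k-1}<\dots<b_0$ as the step numbers in (1). From $0\le jb_j-(j+1)b_{j+1}\le j$ we see that $jb_j$ is nonincreasing for $j\ge1$ and is at most $k^2/2$. Hence
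$$\sum_jb_j\le\tfrac12k^2(q+1+\log k).$$

For $i,j\ge1$ we have $b_i/b_j\ge j/i$ if $i<j$, and $b_i/b_j\le j/i$ if $i>j$. Also $b_0/b_j\ge qj$. So for $j\ge1$, the weight attached to $b_j$ has modulus at most
$$\frac1{q^2j^2-1}\prod_{i\ge1,\ i\ne j}\Big|1-\frac{j^2}{i^2}\Big|^{-1}=\frac2{q^2j^2-1}.$$
The added factors with $i\ge k$ exceed $1$, and the infinite product is evaluated by Euler's product for the sine.

The weight attached to $b_0$ is positive. Therefore $\Lambda=1+2\nu\le1+7/(q^2-1)$ for every $k$. Choosing $q=q(\theta,m)$ large and applying (b) proves (c). ∎

## 5. The barrier: proof of Theorem 2

The last step of this proof is a boundary rigidity argument, of the kind behind Dahlquist's second barrier [7] and the Burns–Krantz theorem [3].

Let $Q_\varepsilon$ be the orthogonal projection onto $(\sin\varepsilon,\cos\varepsilon)$, and let $P=Q_0$. Let $M(w,\varepsilon)$ be the formula $R$ evaluated at $\tau A_1=wP$ and $\tau A_2=wQ_\varepsilon$, the other operators being zero.

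We have $e^{-twP}=I-P+e^{-tw}P$, and similarly for $Q_\varepsilon$. So $M$ is a finite sum of terms $e^{-sw}$ with $s\ge0$, whose matrix coefficients are entire in $\varepsilon$. In particular $M(\cdot,\varepsilon)$, and each coefficient in the expansion
$$M(w,\varepsilon)=M_0(w)+\varepsilon M_1(w)+\varepsilon^2M_2(w)+\cdots,$$
is bounded on $\operatorname{Re}w\ge0$.

**Claim.** For some real $\xi$ and $\varepsilon$, the matrix $M(i\xi,\varepsilon)$ has spectral radius greater than $1$.

Suppose this is false.

*Step 1: extension to the half-plane.* For real $\varepsilon$ and every $N$, we have $|\operatorname{tr}M(w,\varepsilon)^N|\le2$ on the imaginary axis. By Phragmén–Lindelöf the same holds for $\operatorname{Re}w\ge0$. If $\lambda_1,\lambda_2$ are the eigenvalues of $M(w,\varepsilon)$, it follows that
$$\sum_{N\ge0}z^N\operatorname{tr}M^N=\frac1{1-z\lambda_1}+\frac1{1-z\lambda_2}$$
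has no pole in $|z|<1$. So $|\lambda_1|,|\lambda_2|\le1$ throughout the half-plane.

*Step 2: a function with nonnegative real part.* We have $M_0=\operatorname{diag}(1,r(w))$, where
$$r(w)=\sum_{s\ge0}\gamma_se^{-sw}=e^{-2w}+O(w^4).$$
The function $r$ is nonconstant, so $|r(w)|<1$ for $\operatorname{Re}w>0$. Averaging $|r|^2$ over the imaginary axis gives $\sum|\gamma_s|^2\le1$. Hence $|r(+\infty)|=|\gamma_0|<1$.

Conjugation by $\operatorname{diag}(-1,1)$ changes $\varepsilon$ into $-\varepsilon$, so $M_1$ has zero diagonal. For $\operatorname{Re}w>0$, the simple eigenvalue $1$ of $M_0$ therefore perturbs to $1-\varepsilon^2g(w)+O(\varepsilon^3)$, where
$$g=-(M_2)_{11}-\frac{(M_1)_{12}(M_1)_{21}}{1-r}.\tag{8}$$
The function $g$ is meromorphic on $\mathbb C$ and holomorphic on the open right half-plane. There $\operatorname{Re}g\ge0$, by Step 1. Moreover, **$g(w)$ is bounded as $w\to+\infty$.**

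*Step 3: the order conditions.* The eigenvalues of $P+Q_\varepsilon$ are $1\pm\cos\varepsilon$. So for the exact propagator $e^{-w(P+Q_\varepsilon)}$, expression (8) equals $w/2$. Each $M_j$ differs from its exact counterpart by $O(w^4)$. Since $M_1=O(w)$ and $1-r=2w+O(w^2)$, we obtain
$$g(w)=w/2+O(w^4)\qquad(w\to0).$$

*Step 4: rigidity.* As $g$ is nonconstant, $\operatorname{Re}g>0$ in the open half-plane. Put
$$F(w)=\frac1{g(w)}-\frac2w .$$
This function is holomorphic in the half-plane and near $0$, and $F(w)=O(w^2)$ at $0$. Also $\operatorname{Re}F\ge-\operatorname{Re}(2/w)$. Hence $\liminf\operatorname{Re}F\ge0$ at every boundary point, including $0$ and $\infty$. By the minimum principle, $\operatorname{Re}F\ge0$ in the half-plane.

A function $aw^j+O(w^{j+1})$ with $a\ne0$ and $j\ge2$ takes values with negative real part in the half-plane near $0$. Therefore $F\equiv0$, that is, $g(w)=w/2$. This contradicts the boundedness in Step 2 and proves the claim.

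Now take $\xi,\varepsilon$ as in the claim. Let $\rho>1$ be the spectral radius, and put $Q=Q_\varepsilon$. For the operators in Theorem 2, $R(\tau)^N$ is the Fourier multiplier with continuous symbol $M(i\tau\omega,\varepsilon)^N$. Evaluating at $\omega=\xi/\tau$ gives $\|R(\tau)^N\|\ge\rho^N$.

By continuity, $M(w,\varepsilon)$ also has spectral radius greater than $1$ at some $w$ with $\operatorname{Re}w>0$. The matrices $wP$ and $wQ$ lie in $\mathcal S_\theta$ for every $\theta\ge|\arg w|$. This proves the last assertion. ∎

## 6. Proof of Theorem 3

### Part (a)

Work in the free complex associative algebra on $X_1,\dots,X_m$, modulo words of length greater than $p$. Here $X_i$ stands for $-\tau A_i$. Put $H=\sum X_i$.

Let $\mathfrak g$ be the Lie algebra generated by the $X_i$. Then $\mathcal G=\exp\mathfrak g$ is a unipotent algebraic group. The coefficient of $X_1$ defines a homomorphism $\mathcal G\to(\mathbb C,+)$; let $\mathcal G_t$ be its fibre over $t$. The subgroup $\mathcal G_0$ is connected, and its Lie algebra $\mathfrak n$ has codimension one in $\mathfrak g$. Each $\mathcal G_t$ is a smooth irreducible variety of dimension $d=\dim\mathfrak n$.

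The elements
$$\operatorname{ad}_H^{\,r}X_i\qquad(2\le i\le m,\ 0\le r<p)\tag{9}$$
generate $\mathfrak n$. Indeed, the subalgebra $\mathfrak s\subset\mathfrak n$ that they generate is invariant under $\operatorname{ad}_H$. So $\mathbb CH+\mathfrak s$ is a subalgebra containing every $X_i$, and it equals $\mathfrak g$.

Set $h=1/(2pd)$. For $z=(z_2,\dots,z_m)\in\mathbb C^{m-1}$ define
$$E(z)=\exp\Big(hH+h\sum_{i\ge2}z_iX_i\Big)\in\mathcal G_h .$$
Steps 1 and 2 adapt standard generation arguments for algebraic groups [14, §§7.4–7.5]. The view of splitting coefficients as controls follows [1].

*Step 1: the map $\Psi(z^1,\dots,z^{pd})=E(z^1)\cdots E(z^{pd})$ has Zariski-dense image in $\mathcal G_{1/2}$.*

Put $W_l=\{e^{lhH}E(z)e^{-(l+1)hH}:z\in\mathbb C^{m-1}\}$. This subset of $\mathcal G_0$ contains $1$. The image of $\Psi$ is $W_0\cdots W_{pd-1}\,e^{H/2}$. Let $V_j$ be the Zariski closure of $W_0\cdots W_{j-1}$, with $V_0=\{1\}$. These varieties are irreducible and increasing, and $V_jW_j\subset V_{j+1}$.

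Suppose $V_j=V_{j+p}$, and consider $K=\{g\in\mathcal G_0:V_jg\subset V_j\}$. By irreducibility and equality of dimensions, each such inclusion is an equality. So $K$ is a Zariski-closed subgroup. It contains $W_l$ for $j\le l<j+p$. Differentiating at $z=0$ shows that its Lie algebra contains
$$e^{lh\operatorname{ad}_H}\varphi(h\operatorname{ad}_H)X_i,\qquad\varphi(x)=\frac{e^x-1}x,$$
for these $l$ and all $i\ge2$.

By the Vandermonde determinant and $\varphi(0)=1$, the $p$ series $e^{lhx}\varphi(hx)$ span $\mathbb C[x]/(x^p)$. Thus the Lie algebra of $K$ contains all the elements (9). Hence $K=\mathcal G_0$, and so $V_j=\mathcal G_0$.

Consequently $\dim V_{jp}$ increases strictly with $j$ until it reaches $d$. This gives $V_{pd}=\mathcal G_0$.

*Step 2: the map $\Phi(z',z'')=\Psi(z')\Psi(z'')\in\mathcal G_1$ takes the value $e^H$ at a point where it is a submersion.*

In characteristic zero, a dominant morphism of smooth irreducible varieties is a submersion on a nonempty Zariski-open set. Let $\Omega$ be such a set for $\Psi$. By Chevalley's theorem, $\Psi(\Omega)$ is constructible. Being dense, it contains a nonempty Zariski-open set $U\subset\mathcal G_{1/2}$.

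The map $g\mapsto g^{-1}e^H$ is an automorphism of the irreducible variety $\mathcal G_{1/2}$. So some $g\in U$ also satisfies $g^{-1}e^H\in U$. Choose $z',z''\in\Omega$ with $\Psi(z')=g$ and $\Psi(z'')=g^{-1}e^H$. Then $z^*=(z',z'')$ is the required point.

*Step 3: the point $z^*$ can be taken arbitrarily small.*

For $s\ne0$, the linear substitution $H\mapsto H$, $X_i\mapsto sX_i$ $(i\ge2)$ defines an algebra automorphism $\alpha_s$. It preserves $\mathcal G_1$, fixes $e^H$, and satisfies $\alpha_s(\Phi(z))=\Phi(sz)$. So $sz^*$ has the same two properties as $z^*$. We may therefore assume $\|z^*\|_\infty<\varepsilon$.

*Step 4: splitting the exponentials.*

Define $\Phi_n$ by replacing each factor $E(z)$ of $\Phi$ with
$$\Big(e^{hX_1/n}\prod_{i=2}^me^{h(1+z_i)X_i/n}\Big)^n\in\mathcal G_h .$$
The maps $\Phi_n$ are holomorphic with values in $\mathcal G_1$. By the Lie product formula they converge to $\Phi$ locally uniformly, and hence locally in $C^1$.

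Choose a $d$-dimensional affine subspace through $z^*$ on which $\Phi$ is a local biholomorphism at $z^*$. By the inverse function theorem, for large $n$ there are points $z^{(n)}\to z^*$ in this subspace with $\Phi_n(z^{(n)})=e^H$. For large $n$ we have $\|z^{(n)}\|_\infty<\varepsilon$. This is a product (2) of order $p$, with $M=2pdn$. ∎

### Part (b)

Let $\ell_0,\dots,\ell_p$ be the Lagrange basis polynomials for the nodes $\zeta_j=j/(2p)$. Put $c_j=\operatorname{Re}\ell_j(i\eta)$, so that $\sum c_j=1$. As $\eta\to0$ these weights tend to $(1,0,\dots,0)$. Fix $\eta\in(0,1)$ such that
$$c_0\ge3\sum_{j\ge1}|c_j|.$$

Apply (a) with $\varepsilon=\frac12\eta\sin\delta$. Let $F(\zeta)$ be the product (2) with each $z_{li}$ replaced by
$$\operatorname{Re}z_{li}+\frac\zeta\eta\operatorname{Im}z_{li}.$$
For $|\zeta|<1$ these numbers have modulus less than $\sin\delta$. So all steps lie in the sector $|\arg z|<\delta$, and they are positive when $\zeta$ is real. Define the forward formula
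$$R=\sum_{j=0}^pc_jF(\zeta_j).$$

*Order.* In the truncated algebra, $F(\zeta)$ is a polynomial in $\zeta$ of degree at most $p$. Hence $\sum\ell_j(i\eta)F(\zeta_j)=F(i\eta)=e^H$. The elements $F(\zeta_j)$ and $e^H$ have real coefficients. Taking real parts gives $R=e^H$ in that algebra.

*Stability.* As an operator, $F(\zeta)$ is holomorphic and contractive on the unit disc. For a unit vector $x$ and a unit functional $x^*$, the function
$$u(\zeta)=1-\operatorname{Re}x^*(F(\zeta)x)$$
is nonnegative and harmonic. Since $|\zeta_j|\le1/2$, Harnack's inequality gives $u(\zeta_j)\le3u(0)$. Therefore
$$1-\operatorname{Re}x^*(Rx)=\sum_jc_ju(\zeta_j)\ge\Big(c_0-3\sum_{j\ge1}|c_j|\Big)u(0)\ge0 .$$
Hence $\|R\|\le1$. ∎

## 7. Convergence and nonlinear terms

With stability established, known arguments give the following consequences.

**Corollary 9.** Let $R$ be a stable forward formula of order $p$ from Theorem 1 or Theorem 3(b), applied to operators of the corresponding class. In (i) and (ii), assume that $\sum A_i$ has a closure $A$ and that $-A$ generates a contraction semigroup. Put $u(t)=e^{-tA}u_0$.

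(i) $R(t/N)^Nu_0\to u(t)$ as $N\to\infty$, for every $u_0$.

(ii) Suppose that, for $0\le t\le T$, all words in the $A_i$ of length $p+1$ are defined on $u(t)$ and give vectors of norm at most $B$. Then
$$\|R(\tau)^Nu_0-u(N\tau)\|\le C\,TB\,\tau^p\qquad(N\tau\le T),$$
where $C$ depends only on the formula.

(iii) Let $f$ be globally Lipschitz with constant $\kappa$. Insert forward flows of $u'=f(u)$ anywhere in the products of $R$, with total time at most $b\tau$ in each product. The resulting map has Lipschitz constant at most $e^{\Lambda\kappa b\tau}$, for every $\tau>0$.

*Proof.* (i) The contractions $R(\tau)$ satisfy $R(0)=I$ and $R'(0)x=-Ax$ on the core $\bigcap D(A_i)$. These are the hypotheses of Chernoff's product theorem [5].

(ii) We follow [12]. In each product applied to $u(t)$, expand the factors successively from the right, up to total degree $p$. The Taylor remainder of $e^{-sA_i}y$ after degree $r-1$ has norm at most $s^r\|A_i^ry\|/r!$, and the factors not yet expanded are contractions. So every remainder is $O(B\tau^{p+1})$. The same holds for $e^{-\tau A}u(t)$. The polynomial parts agree by the order conditions. Sum the local errors using $\|R(\tau)\|\le1$.

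(iii) We follow [8, 11]. By Gronwall's lemma, the flow $\phi_t$ of $f$ satisfies $\operatorname{Lip}(\phi_t-I)\le e^{\kappa t}-1$. By induction on the number of factors, each nonlinear product differs from its linear counterpart by a map of Lipschitz constant at most $e^{\kappa b\tau}-1$. The full map therefore has Lipschitz constant at most $1+\Lambda(e^{\kappa b\tau}-1)\le e^{\Lambda\kappa b\tau}$. ∎

For these formulas, part (iii) extends the stability theorem of [11] from one unbounded operator to any number of them.

## 8. What remains open

The conditions on $\Lambda$ in Theorem 1 are sufficient, and we do not claim that they are necessary. In particular, we do not decide whether the harmonic sequence $n_j=j$ is $0$-stable at orders ten and above. At order ten, Theorem 1(a) does cover the nearby sequence $(1,2,3,4,6)$, for which $\Lambda<6.3$. Theorem 3 is an existence result, and its proof gives no useful bound on the number of factors.
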